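# Hausdorff, Large Deviation and Legendre Multifractal Spectra: All Possible Failures of the Formalism

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the large deviation multifractal spectra of bounded functions and of measures on $[0,1]$, and we find all the Hausdorff spectra that can accompany a given one. When variations are measured by oscillations on dyadic intervals, the main condition is geometric. From each point of the graph of the large deviation spectrum $f_g$, a segment directed to $(0,0)$ or to $(1,1)$ must stay under the graph until it reaches an exponent $h$ with $f_g(h)\ge h$. We obtain every spectrum compatible with the strong multifractal formalism, and every way in which this formalism can fail, for functions, measures and continuous martingales. We also characterize the large deviation spectra based on increments.

## 1 Introduction and background

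The irregularity of a function, a measure or a sample path is commonly summarized by three spectra. The Hausdorff spectrum $f_H$ gives the dimension of the set of points with a given exponent. The large deviation spectrum $f_g$ counts the intervals on which this exponent is observed. The Legendre spectrum $f_l$ is derived from moments. In the usual settings $f_H\le f_g\le f_l$ [4, 12], and the strong multifractal formalism is the equality $f_H=f_g$. Le Guével and Lévy Véhel [10] computed the three spectra of the multistable Lévy motion with independent increments, and found that this equality fails.

Such an example raises two questions. What can a large deviation spectrum look like? Once it is known, which Hausdorff spectra remain possible? Both matter in practice, because $f_g$ and $f_l$ are the quantities estimated from data.

Inverse problems were considered for capacities and other set functions in [11, 12]. Wide classes of Hausdorff spectra were prescribed by Jaffard [8], Buczolich and Seuret [5], and Barral [1]; see the survey [14]. Barral also realized every admissible concave spectrum by a measure obeying the formalism, and [2] builds function spaces where concave spectra are typical. For wavelet leaders, Bastin, Esser and Jaffard [3] studied the monotone envelopes of a large deviation spectrum and found a constraint on the decreasing one. Buczolich and Seuret [5, Question 4] ask for the most general spectrum compatible with a multifractal formalism. To our knowledge, non-concave large deviation spectra of measures or functions had not been characterized, either alone or jointly with $f_H$.

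This article answers both questions on the dyadic grid. Section 2 treats oscillations, which for measures coincide with increments. Section 3 answers the first question for the increments of an arbitrary continuous function. The concatenation of Cantor-like pieces that we use goes back to [1, 5, 8]. Our first-crossing arguments are related to the Darboux theorem of [5].

The following objects are used throughout:

- $X:[0,1]\to\mathbf R$ is bounded and not constant.
- For a closed interval $I$, $\omega(I)=\sup_I X-\inf_I X$ is the oscillation of $X$, and $\Delta(I)$ is its increment.
- $\mathcal D_j$ is the family of closed dyadic intervals of length $2^{-j}$. The exponent of $I\in\mathcal D_j$ is $a(I)=-j^{-1}\log_2\omega(I)$.
- The exponent of a point is $h_X(t)=\liminf_{r\to0}\log\omega([t-r,t+r]\cap[0,1])/\log r$.

The number $h_X(t)$ is the pointwise Hölder exponent, except possibly when it is a positive integer. If $X$ is continuous and nondecreasing, it is the lower local dimension of the measure $dX$.

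For $h\in[0,\infty)$, set $f_H(h)=\dim_H\{t:h_X(t)=h\}$, with $\dim_H\emptyset=-\infty$, and

$$
f_g(h)=\lim_{\varepsilon\to0}\limsup_{j\to\infty}\frac{\log_2N_j^\varepsilon(h)}{j},\qquad N_j^\varepsilon(h)=\#\{I\in\mathcal D_j:|a(I)-h|\le\varepsilon\}.\tag{1}
$$

The Legendre spectrum is $f_l(h)=\inf_q(qh-\tau(q))$, where

$$
\tau(q)=\liminf_{j\to\infty}\,-\frac1j\log_2\sum_{I\in\mathcal D_j,\ \omega(I)>0}\omega(I)^q .
$$

The function $\tau$ is finite on $\mathbf R$ exactly when the finite exponents $a(I)$ are bounded. In that case $f_l$ is the concave hull of $f_g$ [7, 12].

Definition (1) differs from that of [10], which uses increments, all integer subdivisions and a lower limit. In our examples the upper and lower limits give the same spectrum. Infinite exponents are not counted, and we do not require the spectra to be the same on every subinterval.

## 2 Spectra based on oscillations

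Let $F$ and $G$ map $[0,\infty)$ to $\{-\infty\}\cup[0,1]$. Write $\operatorname{dom}G=\{G\ge0\}$ and

$$
\Sigma=\{u:G(u)\ge u\}\subset[0,1].
$$

For $h\in\operatorname{dom}G$, let $V_h$ be the function whose graph is the broken line from $(0,0)$ to $(h,\min\{G(h),h\})$, continued to $(1,1)$ if $h<1$. With $\delta=h-\min\{G(h),h\}$,

$$
V_h(u)=u-\delta\,\frac uh\quad(0\le u<h),\qquad V_h(u)=u-\delta\,\frac{1-u}{1-h}\quad(h<u\le1).\tag{2}
$$

We say that $h$ is *linked* to $p\in[0,1]$ if $G\ge V_h$ between $h$ and $p$, endpoints included.

Let $Z(F,G)$ be the set of points $p$ such that every neighbourhood of $p$ contains either a point $u$ with $F(u)\ge u$, or uncountably many points of $\Sigma\cap\operatorname{dom}F$. This set is closed. It is contained in $\Sigma$ when $F\le G$ and $G$ is upper semicontinuous.

### 2.1 Main result

**Theorem 1.** *The following statements are equivalent.*

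*(a) There is a bounded nonconstant function with $f_H=F$ and $f_g=G$.*

*(b) There is a continuous such function, for which the upper limit in (1) may be replaced by a lower limit.*

*(c) The three conditions below hold:*

- *(C1) $G$ is upper semicontinuous and not identically $-\infty$, $F\le G$, and the sets $\{F\ge s\}$, $s\ge0$, are analytic;*
- *(C2) the leftmost connected component of $\operatorname{dom}G$ meets $\operatorname{dom}F$;*
- *(C3) every $h\in\operatorname{dom}G$ is linked to a point of $Z(F,G)$.*

*The function can be chosen nondecreasing if and only if, in addition, $G(h)\le h$ for all $h$.*

The broken line has a simple origin. The variation present on an interval cannot disappear at finer scales. It can be kept on one subinterval, which moves the pair (exponent, dimension) towards $(0,0)$. It can be spread evenly, which moves the pair towards $(1,1)$. The theorem says that nothing better can be done.

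**Corollary 2.** *The following statements are equivalent:*

- *$G$ is the large deviation spectrum of a bounded nonconstant function;*
- *$G$ is the spectrum of a continuous nonconstant function obeying the strong formalism;*
- *$G$ is upper semicontinuous, not identically $-\infty$, and every $h\in\operatorname{dom}G$ is linked to a point of $\Sigma$.*

*For measures, one adds the condition $G(h)\le h$.*

This answers the question of [5] for the dyadic large deviation formalism. If $h_-=\min\Sigma$ and $h_+=\max\Sigma$, the link condition implies that

$$
\frac{G(h)}h\ \text{ is nonincreasing on }(h_+,\infty),\qquad\frac{1-G(h)}{1-h}\ \text{ is nonincreasing on }[0,h_-).
$$

When $\Sigma$ is an interval, it is equivalent to these two properties.

**Corollary 3.** *The triples $(f_H,f_g,f_l)$ of functions with finite $\tau$ are exactly the triples $(F,G,L)$ where $(F,G)$ satisfies (c), $\operatorname{dom}G$ is bounded, and $L$ is the concave hull of $G$.*

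*In particular, let $L$ be concave and upper semicontinuous, with values in $\{-\infty\}\cup[0,1]$ and bounded domain. Then $(F,L)$ is the pair $(f_H,f_l)$ of such a function if and only if $F\le L$, the sets $\{F\ge s\}$ are analytic, and $Z(F,L)\ne\emptyset$.*

**Corollary 4.** *Almost every nonconstant path of a continuous local martingale satisfies $f_H(h)=F(2h)$ and $f_g(h)=G(2h)$, for some pair $(F,G)$ obeying (c) and $G(h)\le h$. Conversely, each such pair occurs almost surely for some continuous Gaussian process with independent increments.*

**Note 1.** Let $G(1/2)=1/2$, $G(3/4)=1/4$, and $G=-\infty$ elsewhere. By [1], $G$ is the Hausdorff spectrum of a measure. By Corollary 2, it is the large deviation spectrum of no bounded function.

In the other direction, let $G(h)=h$ on $[0,1]$ and $F=0$ on $[1/2,1]$, both being $-\infty$ elsewhere. This pair satisfies (c). The formalism may thus fail for a measure at every point of $\operatorname{dom}f_g$.

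Since (b) implies (a), it remains to prove that (a) implies (c), which is done in Section 2.2, and that (c) implies (b), which is done in Section 2.3.

### 2.2 Necessary conditions

With Section 3 in mind, we let the *size* $\xi(I)$ be either $\omega(I)$, or $|\Delta(I)|$ with $X$ continuous. Here $G$ denotes the spectrum (1) computed with $\xi$. Multiplying $X$ by a constant, we assume $\xi\le1$. In both cases, the size of an interval is at most the sum of the sizes of its halves.

Let $\mathcal F\subset\mathcal D_j$ be a nonempty family of intervals of positive size. We define a *random branch* as follows. Pick $J_j$ uniformly in $\mathcal F$. Then pick $J_{n+1}$ among the two halves of $J_n$, with probabilities proportional to their sizes. Let $t$ be the point common to all the $J_n$. Put

$$
e_n=-\log_2\xi(J_n),\qquad a_n=e_n/n,
$$

and let $2^{-y_n}$ be the probability of the interval picked at step $n$. A half $J'$ of $J$ is picked with conditional probability at most $\xi(J')/\xi(J)$. Hence

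$$
y_n\text{ is nondecreasing,}\qquad d_n:=e_n-y_n\text{ is nonincreasing.}\tag{3}
$$

#### 2.2.1 Lemmas

**Lemma 5.** *$G$ is upper semicontinuous. If $C$ is compact and $\rho>\max_CG$, then for large $n$ at most $2^{n\rho}$ intervals of $\mathcal D_n$ have their exponent in $C$. Moreover, $f_H\le f_g$, the sets $\{f_H\ge s\}$ are analytic, and $f_g(h)\le h$ if $X$ is monotone.*

**Lemma 6.** *Let $h\in\operatorname{dom}G$ and $0<\eta<1$. There are $j\ge1/\eta$ and $\mathcal F\subset\mathcal D_j$ such that $|a_j-h|\le\eta$, $|y_j/j-(h-\delta)|\le\eta$, and, with probability at least $1/2$, for all $n\ge j$:*

- *(R1) $y_n-y_j\le n-j+\eta n$;*
- *(R2) $y_{n+1}-y_n\le\eta n$;*
- *(R3) there is $u$ with $|u-a_n|\le\eta$ and $y_n/n\le G(u)+\eta$.*

A branch with all these properties is called *$\eta$-regular from $h$*.

**Lemma 7.** *For any $\mathcal F$, the following holds almost surely. The sequence $(a_n)$ is bounded. Along any subsequence on which $a_n\to u$, the limit points of $y_n/n$ lie in $[u,G(u)]$, so that $u\in\Sigma$. If $\xi=\omega$, then $h_X(t)=\liminf a_n$.*

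In particular, $\Sigma$ is not empty.

**Lemma 8.** *Let $h\in\operatorname{dom}G$. For small enough $\eta$, every branch that is $\eta$-regular from $h$ has the following properties.*

*(i) If $h<r<1$ and $G(r)<V_h(r)$, then $a_n\le r$ for all $n\ge j$.*

*(ii) If $\xi=\omega$, $0<\ell<h$ and $G(\ell)<V_h(\ell)$, then $a_n\ge\ell$ for all $n\ge j$.*

*The threshold for $\eta$ depends on $r$ or $\ell$.*

**Lemma 9.** *The pair $(f_H,f_g)$ satisfies (C3).*

**Lemma 10.** *The pair $(f_H,f_g)$ satisfies (C2).*

#### 2.2.2 Proofs

*Proof of Lemma 5.* If $|h'-h|\le\varepsilon/2$, then $N_j^{\varepsilon/2}(h')\le N_j^\varepsilon(h)$. This gives upper semicontinuity. The counting bound follows by covering $C$ with finitely many windows. When $\rho<0$, it says that there is no such interval.

The exponent $h_X(t)$ is the lower limit, as $j\to\infty$, of the smallest $a(I)$ among the intervals of $\mathcal D_j$ within distance $2^{-j}$ of $t$. Thus $h_X$ is Borel. Also, if $h_X(t)=h$, then for infinitely many $j$ the point $t$ is within $2^{-j}$ of an interval counted by $N_j^\varepsilon(h)$. The resulting covers give $f_H\le f_g$.

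The set $\operatorname{dom}f_H$ is a Borel image, hence analytic. For $s>0$ we argue as in [13]. By Frostman's lemma, $f_H(h)\ge s$ if and only if, for each rational $s'\in(0,s)$, some probability measure $\nu$ of finite $s'$-energy satisfies $\nu\{h_X=h\}=1$. This is a Borel condition on $(\nu,h)$ [9, Section 17]. So $\{f_H\ge s\}$ is a countable intersection of projections of Borel sets, and is analytic.

Finally, for monotone $X$, the sum of $\omega(I)$ over $\mathcal D_j$ does not depend on $j$. This gives $f_g(h)\le h$. ∎

*Proof of Lemma 6.* We first take any $\mathcal F$. Given $J_j$, there are at most $2^{n-j}$ possible values of $J_n$. So (R1) fails at $n$ with probability at most $2^{-\eta n}$. Likewise, (R2) fails with probability at most $2\cdot2^{-\eta n}$.

Fix $A$, and cover $[0,A]$ by finitely many compact intervals $C$ of length at most $\eta$. If $G=-\infty$ on $C$, then $a_n\notin C$ for large $n$. Otherwise, let $u$ maximize $G$ on $C$. By Lemma 5, for large $n$,

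$$
\mathsf P\big(a_n\in C,\ y_n>n(G(u)+\eta)\big)\le2^{n(G(u)+\eta/2)}\,2^{-n(G(u)+\eta)}=2^{-\eta n/2}.
$$

Therefore there are $K$ and $n_0$, independent of $j$ and $\mathcal F$, such that

$$
\mathsf P\big(\text{(R1) or (R2) fails at }n,\text{ or }a_n\le A\text{ and (R3) fails at }n\big)\le K2^{-\eta n/2}\quad(n\ge\max\{j,n_0\}).\tag{4}
$$

Since $G(h)\ge h-\delta\ge0$, for arbitrarily large $j$ we may take for $\mathcal F$ a family of $\lceil2^{j(h-\delta-\eta)}\rceil$ intervals counted by $N_j^\eta(h)$. By (3), (R1) then implies

$$
e_n\le jh+n-j+2\eta n.\tag{5}
$$

In particular $a_n\le h+3$. Apply (4) with $A=h+3$ and sum over $n\ge j$. ∎

*Proof of Lemma 7.* By (4) and the Borel–Cantelli lemma, almost surely, for every rational $\eta\in(0,1)$, (R1) holds for large $n$. Hence $a_n\le3$ for large $n$, and (R3) also holds for large $n$. Upper semicontinuity gives the bound $G(u)$ on the limit points of $y_n/n$. The bound $u$ follows from $y_n\ge e_n-d_j$.

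Now let $\xi=\omega$. Clearly $h_X(t)\le\liminf a_n$. For the converse, we must control the two neighbours of $J_n$ in $\mathcal D_n$.

Suppose that the smallest dyadic interval containing $J_n$ and a neighbour $J^*$ is $J_i$, with $i\ge j$. Then $J_n$ is one of the two intervals of $\mathcal D_n$ touching the midpoint of $J_i$. Given $J_i$, this interval is reached with probability at most

$$
\omega(J_n)/\omega(J_i)\le\omega(J_n)/\omega(J^*).
$$

Summing over $i$, the probability that such a neighbour satisfies $\omega(J^*)>2^{\eta n}\omega(J_n)$ is at most $2n2^{-\eta n}$. By Borel–Cantelli, $h_X(t)=\liminf a_n$ almost surely on the event that $t$ is not an endpoint of $J_j$.

Only finitely many branches lead to such endpoints. If one of them has positive probability, then $y_n$ is bounded along it. So is $e_n$, by (3), and $h_X(t)=\liminf a_n=0$. ∎

*Proof of Lemma 8.* By (3), $d_n\le d_j\le j(\delta+2\eta)$. So the point $u$ of (R3) satisfies

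$$
G(u)\ge u-\delta\,\frac jn-4\eta.\tag{6}
$$

(i) Let $n$ be the first index with $a_n>r$. For small $\eta$ we have $n>j$. By (3) and (R2), $a_n\le r+\eta$. By (5), $j(1-h)\le n(1-r+2\eta)$. Now (2) and (6) give a point $u$ with

$$
|u-r|\le2\eta,\qquad G(u)\ge V_h(r)-O(\eta).
$$

For small $\eta$, this contradicts the upper semicontinuity of $G$ at $r$.

(ii) Let $n>j$ be the first index with $a_n<\ell$. For oscillations, $e_n$ is nondecreasing. Hence $a_n\ge\ell(1-1/n)$ and $n\ell>j(h-\eta)$. Then (2) and (6) give $u=\ell+O(\eta)$ with $G(u)\ge V_h(\ell)-O(\eta)$. This is again impossible for small $\eta$. ∎

*Proof of Lemma 9.* Write $Z=Z(f_H,f_g)$ and fix $h\in\operatorname{dom}G$. Let $[\ell_0,r_0]\subset[0,\max\{h,1\}]$ be the largest interval containing $h$ on which $G\ge V_h$. It is closed by upper semicontinuity. Suppose that it misses $Z$.

If $\ell_0>0$, choose $\ell\in(0,\ell_0)$ with $G(\ell)<V_h(\ell)$; otherwise set $\ell=0$. If $r_0<1$, choose $r\in(r_0,1)$ with $G(r)<V_h(r)$; otherwise set $r=r_0$. As $Z$ is closed, these choices can be made so that $[\ell,r]$ misses $Z$.

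By Lemmas 6, 7 and 8, there is a random branch for which, on an event of positive probability,

$$
h_X(t)=\liminf a_n\in[\ell,r]\cap\Sigma .
$$

Suppose first that some value $u$ is taken with positive probability on this event. The branches concerned satisfy $\liminf y_n/n\ge u$. The mass distribution principle gives $f_H(u)\ge u$, so $u\in Z$.

Otherwise, uncountably many values are taken. They all belong to $[\ell,r]\cap\Sigma\cap\operatorname{dom}f_H$. A condensation point of these values lies in $[\ell,r]\cap Z$. Both cases are contradictory. ∎

*Proof of Lemma 10.* By Lemma 9, $\operatorname{dom}f_H$ is a nonempty subset of $\operatorname{dom}G$. This suffices if the leftmost component is unbounded. Otherwise, let $b$ be its right endpoint. There are points $u>b$, arbitrarily close to $b$, with $G(u)=-\infty$.

For such a $u$ and large $j$, no interval of $\mathcal D_j$ has its exponent in some fixed neighbourhood of $u$. A half $I'$ of $I\in\mathcal D_j$ satisfies $a(I')\ge a(I)j/(j+1)$. So for large $j$, $a(I)\ge u$ implies $a(I')\ge u$. The compact sets

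$$
K_j(u)=\bigcup\{I\in\mathcal D_j:a(I)<u\}
$$

therefore decrease with $j$ from some index on. They are nonempty, because $\min\operatorname{dom}G<u$.

Let $K(u)$ be their limit. These nonempty compact sets decrease as $u\downarrow b$, so they have a common point $t$. It satisfies $h_X(t)\le b$. Thus $h_X(t)$ belongs to $\operatorname{dom}f_H$ and to the leftmost component. ∎

### 2.3 Construction and determination of the spectra

#### 2.3.1 The tree

Assume (c), and fix $h^*\in\operatorname{dom}F$ in the leftmost component of $\operatorname{dom}G$. We build a tree of intervals in two parts. The *skeleton* produces the required spectra. The *routes* carry the variation released by the skeleton to exponents where it can remain forever.

Nodes of *generation* $m$ are intervals of $\mathcal D_{m^2}$. Their children are always chosen among the $2^{2m+1}-2$ intervals of generation $m+1$ contained in their interior. For $\theta\in[0,1]$, put $b_m(\theta)=\max\{2,\lfloor2^{(2m+1)\theta-2}\rfloor\}$. Then

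$$
|\log_2b_m(\theta)-(2m+1)\theta|\le3.\tag{7}
$$

For $m\ge2$, there is room for $2b_m(\theta)+2$ children. Each node $Q$ of generation $m$ receives an exponent $\alpha(Q)$, and we write $E(Q)=m^2\alpha(Q)$.

**Blocks.** A block consists of a number $s\in[0,1]$ and a bounded function $\lambda$ on finite binary words. The function $\lambda$ does not decrease when a word is extended, and $G(\lambda(w))\ge s$. We list the following blocks in a single sequence.

- *H-blocks.* For each rational $s\in[0,1]$, cover $\{F\ge s\}$ by countably many intervals $[q,q+1]$ with $F(q)\ge s$. For each of them, take the function $\lambda$ that Lemma 19 associates with $A=\{F\ge s\}\cap[q,q+1]$. Its values lie in $A$, and its limits along infinite words are exactly the points of $A$.
- *G-blocks.* Here $\lambda\equiv h$, and $(h,s)$ runs over a countable dense subset of $\{(h,s):0\le s\le G(h)\}$. Each G-block is listed infinitely often.

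**Skeleton.** Its nodes carry a second parameter $s(Q)$. The *trunk* is a chain with one node in each generation $m\ge m_0$, where $m_0\ge\max\{2,(h^*)^2\}$. On the trunk, $\alpha(Q)=h^*$ and $s(Q)=0$.

The $i$-th block $(s,\lambda)$ is grafted at a generation $m_i>m_0$ with $m_i\ge(\sup\lambda)^2$. We start a new chain at a child of the trunk node of generation $m_i-1$. Along this chain we set

$$
E(Q)=\max\{m^2\lambda(\emptyset),\ E(\text{parent of }Q)-1\}.
$$

Let $n_i$ be the first generation at which $\alpha(Q)=\lambda(\emptyset)$. It is finite, and we require $m_{i+1}>n_i$. The earlier nodes of the chain form the *stem*, where $s(Q)=0$.

The node of generation $n_i$ is the base of the *crown* and carries the empty word. A crown node of generation $m$ with word $w$ has $\alpha(Q)=\lambda(w)$ and $s(Q)=s$. It has $b_m(s)$ children with word $w0$ and $b_m(s)$ children with word $w1$.

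The crown of an H-block is infinite. The crown of a G-block with index $i$ is stopped at generation $i'n_{i'}$, where $i'$ is the next index of the same block.

Exponents on a stem lie between $\lambda(\emptyset)$ and $h^*\ge\lambda(\emptyset)$, hence in $\operatorname{dom}G$. So every skeleton node $Q$ of generation $m$, and every skeleton child $Q'$ of $Q$, satisfy

$$
0\le s(Q)\le G(\alpha(Q)),\qquad\alpha(Q)\le\sqrt m,\qquad E(Q')\ge E(Q)-1.\tag{8}
$$

**Roots.** Every skeleton node receives two more children, adjacent to each other, called *roots*. They inherit its parameters $(\alpha,s)$.

Group the skeleton nodes of generation $m$ according to their block and word, the trunk node and each stem node forming a class of its own. Group the roots according to the class of their parent. By (7), in generation $m$:

$$
\text{there are }2^{O(m)}\text{ classes; a class with parameters }(\alpha,s)\text{ has at most }2^{sm^2+3m}\text{ elements.}\tag{9}
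$$

**Routes.** Let $R$ be a root of generation $k$ with parameters $(\alpha,s)$. By (C3), $\alpha$ is linked to some $p\in Z(F,G)$. Choose a continuous map

$$
\varphi:\{0,1\}^{\mathbf N}\to\Sigma\cap[p-1/k,\,p+1/k]
$$

of one of two types. Either $\varphi$ is a constant $u$ with $F(u)\ge u$, or $\varphi$ is injective with values in $\operatorname{dom}F$. This is possible because an uncountable analytic set contains a Cantor set [9].

The route is the subtree issued from $R$, defined as follows. A node $Q$ of generation $m$ has a *slope* $\theta(Q)\in[0,1]$. It has $b_m(\theta(Q))$ children $Q'$, with

$$
E(Q')=E(Q)+(2m+1)\theta(Q).
$$

The slopes are set in three phases.

1. If $s>\alpha$, use the slope $\alpha$ until generation $k^2$. Otherwise skip this phase.
2. If $\alpha>p+1/k$, use the slope $0$ until $\alpha(Q)\le p+1/k$. If $\alpha<p-1/k$, use the slope $1$ until $\alpha(Q)\ge p-1/k$. Otherwise skip this phase.
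3. From then on, $\theta(Q)$ is the value of $\varphi$ at the binary address of $Q$ followed by zeros.

Let $\mu_R$ be the probability measure on $R$ that is shared equally among children at each step. It has no atoms. By (7), for each node $Q$ of generation $m$ in the route,

$$
|\log_2\mu_R(Q)+E(Q)-E(R)|\le3m.\tag{10}
$$

**The function.** For a root of generation $k$, put $W(R)=2^{-E(R)}32^{-k}$. Define

$$
X(t)=\sum_R\epsilon_R\,W(R)\,\mu_R([0,t]).
$$

If $G(h)\le h$ for all $h$, all the signs $\epsilon_R$ are $+1$. Otherwise, the left root of each pair has sign $+1$, the right root has sign $-1$, and the series is summed by pairs.

#### 2.3.2 Lemmas

**Lemma 11.** *Let $Q$ be a node of generation $m$ in the route described above, and put*

$$
\sigma(Q)=\alpha(Q)+(s-\alpha)k^2/m^2 .
$$

*There is $u\in\operatorname{dom}G$ with $|u-\alpha(Q)|\le1/k$ and $\sigma(Q)\le G(u)+2/k$. Along the branch of the route leading to a point $t$, the exponents converge to $\varphi(t)$, uniformly in $t$. Here $t$ is identified with its binary expansion.*

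**Lemma 12.** *$X$ is continuous. It is constant on every interval that meets the interior of no node of a given generation. Uniformly over the nodes $Q$ of generation $m$,*

$$
\omega(Q)=2^{-E(Q)+O(m^{3/2})}.
$$

**Lemma 13.** *$f_H=F$.*

**Lemma 14.** *$f_g\le G$.*

**Lemma 15.** *For all $h\ge0$ and $\varepsilon>0$, $\ \liminf_j j^{-1}\log_2N_j^\varepsilon(h)\ge G(h)-\varepsilon$.*

#### 2.3.3 Proofs

*Proof of Lemma 11.* The exponent of a child is the average of $\alpha(Q)$ and $\theta(Q)$, with weight $(2m+1)/(m+1)^2\le2/(k+1)$ on the latter. Consequently, the second phase ends, and its last step does not jump over $[p-1/k,p+1/k]$. Exponents stay in this interval during the third phase.

In the first phase, $\alpha(Q)=\alpha$ and $\sigma(Q)\le s\le G(\alpha)$.

In the second phase, $\alpha(Q)$ lies between $\alpha$ and $p$, so $G(\alpha(Q))\ge V_\alpha(\alpha(Q))$. Suppose $s\le\alpha$. The pair $(\alpha(Q),\sigma(Q))$ then equals

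$$
\frac{k^2}{m^2}(\alpha,s)\qquad\text{or}\qquad\frac{k^2}{m^2}(\alpha,s)+\Big(1-\frac{k^2}{m^2}\Big)(1,1),
$$

according as the slope is $0$ or $1$. As $s\le\min\{G(\alpha),\alpha\}$, this point lies on or under the graph of $V_\alpha$. Suppose $s>\alpha$. Then $V_\alpha$ is the identity, and $m\ge k^2$ gives $\sigma(Q)\le\alpha(Q)+k^{-2}$. In both cases we take $u=\alpha(Q)$.

In the third phase, $\sigma(Q)\le\alpha(Q)+k^{-2}\le p+2/k$. We take $u=p$, which belongs to $\Sigma$.

Finally, the slopes converge uniformly to $\varphi(t)$, because $\varphi$ is uniformly continuous. Their averages therefore do the same. ∎

*Proof of Lemma 12.* Let $Q$ be a skeleton node of generation $m$. We claim that $\omega(Q)\le2^{-E(Q)}$.

In the signed case, the pairs of roots give bumps with nonoverlapping supports. Their heights $W(R)$ tend to $0$, so the series converges uniformly. By (8), each root $R\subset Q$ has $W(R)\le2^{-E(Q)}$, and the claim follows.

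In the monotone case, $s(Q)\le\alpha(Q)$. The crown children of a crown node thus satisfy $E(Q')\ge E(Q)+(2m+1)s(Q)$. Together with (7) and (8), this gives, for every skeleton node,

$$
\sum_{Q'\text{ skeleton child of }Q}2^{-E(Q')}\le16\cdot2^{-E(Q)}.
$$

Hence

$$
\sum_{R\subset Q}W(R)\le2^{-E(Q)}\sum_{n\ge m}2\cdot16^{n-m}\,32^{-n-1}\le2^{-E(Q)}.
$$

This proves uniform convergence and the claim.

In both cases, $\omega(Q)\ge W(R)$ for a root $R$ that is a child of $Q$. By (8), $E(R)=E(Q)+O(m^{3/2})$. This settles the estimate for skeleton nodes. For a route node, $\omega(Q)=W(R)\mu_R(Q)$, and (10) applies.

Lastly, each $\mu_R$ is carried by the nodes of any given generation, which gives the constancy statement. ∎

*Proof of Lemma 13.* A point outside the nodes of some generation has $h_X(t)=\infty$. Any other point lies on an infinite branch $(Q_m)$. Since children are interior,

$$
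Q_{m+1}\subset[t-r,t+r]\subset Q_{m-1}\qquad\text{for }2^{-(m+1)^2}\le r\le2^{-m^2}.
$$

By Lemma 12, $h_X(t)=\lim\alpha(Q_m)$ whenever this limit exists. There are three kinds of infinite branches.

The trunk gives one point, with exponent $h^*\in\operatorname{dom}F$.

A route gives points with exponent $\varphi(t)\in\operatorname{dom}F$. If $\varphi$ is injective, each value is taken at most once. If $\varphi\equiv u$, then by (10) the route has at most $2^{m^2u+O(m)}$ nodes of generation $m$. Its limit set has dimension at most $u\le F(u)$.

The crown of an H-block gives exponents in $A\subset\{F\ge s\}$. By (9), its limit set has dimension at most $s$.

There are countably many routes and blocks, so $f_H\le F$.

Conversely, let $s\in[0,F(h)]$ be rational. Choose an H-block with this $s$ and with $h\in A$, and an infinite word along which $\lambda$ tends to $h$. The crown nodes carrying the prefixes of this word define a Cantor set on which $h_X=h$. Its natural measure gives mass $2^{-sm^2+O(m)}$ to each node of generation $m$. Since $(m+1)^2/m^2\to1$, the mass distribution principle shows that its dimension is at least $s$. Thus $f_H(h)\ge F(h)$. ∎

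*Proof of Lemma 14.* Fix $h$ and $\varepsilon>0$, and put $\rho=\max\{G(u):|u-h|\le2\varepsilon\}$. Call a node *visible* if $|\alpha(Q)-h|\le\varepsilon$. We claim that, for large $m$,

$$
\#\{\text{visible nodes of generation }m\}\le2^{m^2(\rho+3\varepsilon)+O(m)}.\tag{11}
$$

When $\rho=-\infty$, this means that there are none.

For skeleton nodes, (11) follows from (8) and (9).

Next consider a class of roots of generation $k$, with $1/\varepsilon\le k\le m$ and parameters $(\alpha,s)$. Suppose that their routes contain visible nodes of generation $m$, and let $Q$ be one with the largest exponent. By (10), each of these routes contains at most $2^{m^2\alpha(Q)-k^2\alpha+3m}$ visible nodes. By (9), the class contributes at most $2^{m^2\sigma(Q)+6m}$ of them. Lemma 11 gives $\sigma(Q)\le\rho+2\varepsilon$. There are only $2^{O(m)}$ such classes.

Finitely many routes have $k<1/\varepsilon$. For large $m$, the exponents of their nodes are within $\varepsilon$ of $\Sigma$, by Lemma 11. If one of these nodes is visible, then $\rho\ge h-2\varepsilon$. By (10), each such route has at most $2^{m^2(h+\varepsilon)+3m}$ visible nodes. This proves (11).

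Now let $m^2\le j<(m+1)^2$, and let $I\in\mathcal D_j$ satisfy $\omega(I)>0$. Then $I$ contains nodes of generation $m+1$. If $Q$ is one with the largest oscillation,

$$
\omega(Q)\le\omega(I)\le2^{2m+1}\omega(Q).\tag{12}
$$

By Lemma 12, for large $j$, the node $Q$ is visible whenever $I$ is counted by $N_j^{\varepsilon/2}(h)$. Distinct intervals $I$ give distinct nodes. Hence $f_g(h)\le\rho+3\varepsilon$, and $\rho$ decreases to $G(h)$ as $\varepsilon\to0$. ∎

*Proof of Lemma 15.* Let $h\in\operatorname{dom}G$. Choose a G-block $(h',s)$ with $|h'-h|<\varepsilon/2$ and $s>G(h)-\varepsilon$. For each large $m$, there are consecutive indices $i<i'$ of this block with $in_i\le m<i'n_{i'}$. The index $i$ tends to infinity with $m$.

The crown of index $i$ has at least

$$
2^{s(m^2-n_i^2)-3m}\ge2^{sm^2(1-i^{-2})-3m}
$$

nodes of generation $m$, and each has a crown child. For $m^2\le j<(m+1)^2$, the interval of $\mathcal D_j$ containing this child has exponent $h'+o(1)$, by Lemma 12. It is therefore counted by $N_j^\varepsilon(h)$. ∎

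Lemmas 12 to 15 show that (c) implies (b), with $X$ nondecreasing when $G(h)\le h$ for all $h$. The proof of Theorem 1 is complete.

### 2.4 Proofs of the corollaries

*Proof of Corollary 2.* Necessity follows from $Z(F,G)\subset\Sigma$. For sufficiency, take $F=G$. Then $Z(G,G)=\Sigma$, and (c) holds. ∎

*Proof of Corollary 3.* If $\tau$ is finite, then $\operatorname{dom}f_g$ is bounded. Conversely, if $\operatorname{dom}G$ is bounded, the exponents of the nodes in Section 2.3 are bounded. By (12), so are the finite exponents $a(I)$. This proves the first statement.

In the second statement, necessity follows from $\emptyset\ne Z(f_H,f_g)\subset Z(f_H,f_l)$. For sufficiency, take $G=L$. Let $h\in\operatorname{dom}L$ and $p\in\Sigma$. The function $V_h$ is affine between $h$ and $p$, and is at most $L$ at both points. By concavity, $h$ is linked to $p$. So (C3) holds, and (C2) holds because $\operatorname{dom}L$ is an interval. ∎

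*Proof of Corollary 4.* A continuous local martingale is, up to its initial value, $B\circ Y$. Here $B$ is a Brownian motion and $Y$ is the quadratic variation, which is continuous and nondecreasing.

Almost surely, for every $T$, the oscillation of $B$ on an interval $J\subset[0,T]$ is $|J|^{1/2+o(1)}$, uniformly as $|J|\to0$. This combines the moduli of continuity and of non-differentiability of $B$ [6, Chapter 1]. Hence the exponents of points for $B\circ Y$ are half of those for $Y$, and the same holds asymptotically for intervals. Apply Theorem 1 to $Y$. For the converse, take for $Y$ the nondecreasing function of Section 2.3. ∎

## 3 Large deviation spectra based on increments

We now replace $\omega(I)$ by $|\Delta(I)|$ in (1). A new mechanism appears: two large increments of opposite signs can add up to a small one. A route may therefore jump to smaller exponents.

We say that $h\in\operatorname{dom}G$ is *weakly linked* to $p\in\Sigma$ in either of two cases. The first is that $h$ is linked to $p$. The second is that $p<h$, $G(h)<h$, and there is a nondecreasing function $\kappa$ on the possibly empty interval $(G(p),G(h))$ such that

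$$
1\le\kappa(\sigma)\le\frac h{G(h)},\qquad G(\sigma\kappa(\sigma))\ge\sigma.\tag{13}
$$

The choice $\kappa\equiv h/G(h)$ corresponds to the segment directed to $(0,0)$.

### 3.1 Main result

**Theorem 16.** *A map $G:[0,\infty)\to\{-\infty\}\cup[0,1]$ is the increments-based large deviation spectrum of a continuous nonconstant function if and only if it is upper semicontinuous, not identically $-\infty$, and every $h\in\operatorname{dom}G$ is weakly linked to a point of $\Sigma$. The function can be chosen so that the upper and lower limits give the same spectrum.*

**Note 2.** If $G(p)=1$ for some $p\le1$, the condition holds automatically at every $h>p$. To the right of $p$, the spectrum is then an arbitrary upper semicontinuous function. A branch of slope $-1$, such as the one found in [10], is only one of the possible shapes.

Given Lemmas 5 and 7, the theorem reduces to two further lemmas.

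**Lemma 17.** *If $G$ is the increments-based spectrum of a continuous nonconstant function, every $h\in\operatorname{dom}G$ is weakly linked to a point of $\Sigma$.*

**Lemma 18.** *Every $G$ satisfying the conditions of Theorem 16 is realized by a continuous function, with upper and lower limits giving the same spectrum.*

### 3.2 Proofs of the lemmas

*Proof of Lemma 17.* A point of $\Sigma$ is linked to itself. So we may assume that $s:=G(h)<h$, and that $h$ is linked to no point of $\Sigma\cap(h,1]$. If this set is nonempty, there is $r$ strictly between $h$ and its least element with $G(r)<V_h(r)$.

For each small $\eta$, choose a branch that is $\eta$-regular from $h$ and satisfies the conclusions of Lemma 7. By Lemma 8(i), all the limit points of $(a_n)$ lie in $\Sigma\cap[0,h)$. This compact set is therefore nonempty. Let $p$ maximize $G$ on it. Lemma 7 gives $\limsup y_n/n\le G(p)$.

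If $G(p)\ge s$, we are done. Otherwise, for $\sigma\in(G(p),s)$, let $n(\sigma)$ be the first $n\ge j$ with $y_n/n\le\sigma$. Put

$$
\kappa_\eta(\sigma)=1+\frac{\max\{d_{n(\sigma)},0\}}{y_{n(\sigma)}} .
$$

By (3), $\kappa_\eta$ is nondecreasing and lies between $1$ and $1+\max\{d_j,0\}/y_j$. The latter bound tends to $h/s$ as $\eta\to0$. By Helly's theorem, $\kappa_\eta$ converges pointwise, along some sequence $\eta\to0$, to a nondecreasing function $\kappa$ with values in $[1,h/s]$.

Fix $\sigma$. For small $\eta$ we have $n(\sigma)>j$. Since $y_n$ is nondecreasing, $y_{n(\sigma)}/n(\sigma)\to\sigma$. The numbers $a_{n(\sigma)}$ are bounded by (5); let $u$ be one of their limit points. By (R3) and upper semicontinuity, $G(u)\ge\sigma$.

If $u\le\sigma$, then $u\in\Sigma\cap[0,h)$ and $G(u)>G(p)$, which is impossible. So $u>\sigma$, and hence $u=\sigma\kappa(\sigma)$. This proves (13). ∎

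*Proof of Lemma 18.* No skeleton is needed here. Let $(\alpha_i,s_i)_{i\ge1}$ be a dense sequence in $\{(h,s):0\le s\le G(h)\}$. For $k\ge3$ and $i\le k$, choose $\lceil2^{k^2s_i-3k}\rceil$ intervals of $\mathcal D_{k^2-1}$ in $[2^{-k},2^{1-k}]$. There is room to choose them all distinct.

The two halves of each chosen interval are roots of generation $k$ with parameters $(\alpha,s)=(\alpha_i,s_i)$. They receive the increments $2^{-k^2\alpha-k}$ and $-2^{-k^2\alpha-k}$. The roots with given $(i,k)$ form a class.

If $\alpha$ is linked to some $p\in\Sigma$, use the route of Section 2.3.1 with $\varphi\equiv p$. Share each increment equally among the children.

Otherwise, take $p<\alpha$ and $\kappa$ as in (13). Put $\sigma_m=G(\alpha)k^2/m^2$, and let $n$ be the first $m>k$ with $\sigma_m\le G(p)+1/k$. The nodes of generation $m$ in the route receive the exponent

$$
\beta_m=\begin{cases}\alpha&\text{for }m=k,\\ \sigma_m\kappa(\sigma_m)&\text{for }k<m<n,\\ p&\text{for }m\ge n.\end{cases}
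$$

By (13), $E_m=m^2\beta_m$ is nonincreasing for $k\le m<n$. Moreover $\beta_{n-1}\ge p$, so $E_n\le E_{n-1}+2n$.

Put $w_m=2^{-E_m-m}$. A node of generation $m<n$ with increment $x$ has two children, which are the halves of one dyadic interval. If $w_{m+1}\ge|x|$, their increments are $x/2+w_{m+1}$ and $x/2-w_{m+1}$. Otherwise both are $x/2$. By induction, the increments $x$ of generation $m$ satisfy

$$
\tfrac12w_m\le|x|\le\tfrac32w_m\quad(m<n),\qquad\tfrac12w_n\le|x|\le\tfrac32\max\{w_n,w_{n-1}/2\}\quad(m=n).
$$

From generation $n$ on, use the slope $p$ and share increments equally.

In all routes, the increment of a node $Q$ of generation $m$ is the sum of those of its children. Its modulus is $2^{-E(Q)+O(m)}$, and is at most $2^{1-m}$.

Let $X_m$ be the continuous function that vanishes at $0$, is affine with the prescribed increment on each node of generation $m$, and is constant between these nodes. Then $\|X_{m+1}-X_m\|_\infty=O(2^{-m})$. The limit $X$ is continuous and has the prescribed increments.

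Let $m^2\le j<(m+1)^2$. Pairs of roots of later generations cancel in every $I\in\mathcal D_j$. So if $\Delta(I)\ne0$, then $I$ lies in a node $Q$ of generation $m$, and

$$
2^{-2m-1}|\Delta(Q)|\le|\Delta(I)|\le|\Delta(Q)|.
$$

Each node contains between $1$ and $2^{2m+1}$ such intervals. It is therefore enough to count nodes.

The roots alone give the lower bound $G$, with a lower limit in (1). For the upper bound we prove (11). The routes taken from Section 2.3.1 are handled as in Lemma 14.

For a class with the new routes, consider first the generations $m<n$. The class has at most $2^{m^2\sigma_m+O(m)}$ nodes, with exponent $\beta_m$, and $\sigma_m\le G(\beta_m)$. For $m\ge n$, the exponent is $p$. Since $p\le G(p)$, the number of nodes is at most

$$
2^{n^2\sigma_n+p(m^2-n^2)+O(m)}\le2^{m^2(G(p)+1/k)+O(m)}.
$$

This is sufficient when $k\ge1/\varepsilon$. For each of the finitely many other classes, the left side is $2^{m^2p+O(m)}\le2^{m^2G(p)+O(m)}$ as $m\to\infty$. At most $m^2$ classes are present in generation $m$, so (11) follows. ∎

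## Appendix

The H-blocks use a monotone variant of the classical representation of analytic sets by trees [9].

**Lemma 19.** *Let $A\subset\mathbf R$ be a bounded analytic set with a least element $q$. There is a map $\lambda$ from finite binary words to $A$, which does not decrease when a word is extended, and whose limits along infinite words are exactly the points of $A$.*

*Proof.* Write $A=\pi(\mathbf N^{\mathbf N})$ with $\pi$ continuous. Let $D$ consist of a countable dense subset of $A$ and of the countably many points of $A$ that are isolated from the left. Then $q\in D$, and every point of $A$ is the limit of a nondecreasing sequence in $D$.

Enumerate $\mathbf N\times D$ by the nonnegative integers. A word $0^{i_1}10^{i_2}1\cdots0^{i_n}10^{r}$ then encodes a list of pairs $(x_1,c_1),\dots,(x_n,c_n)$. Put $c_0=q$. Call the $l$-th pair *valid* if the earlier ones are valid, $c_l\ge c_{l-1}$, and $c_l$ is within $1/l$ of $\pi(x')$ for some sequence $x'$ beginning with $x_1,\dots,x_l$.

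Let $\lambda(w)$ be the number $c_l$ of the last valid pair, or $q$ if there is none. This map does not decrease when $w$ is extended.

Along an infinite word with finitely many valid pairs, $\lambda$ is eventually equal to a point of $D$. If there are infinitely many, $\lambda$ converges to $\pi(x_1,x_2,\dots)\in A$, by continuity of $\pi$.

Conversely, given $h=\pi(x)$, choose a nondecreasing sequence $c_l\in D$ with $|c_l-h|<1/l$. All the pairs $(x_l,c_l)$ are valid, and $\lambda$ tends to $h$ along the word that encodes them. ∎

## References

[1] J. Barral, Inverse problems in multifractal analysis of measures, *Ann. Sci. Éc. Norm. Supér.* 48 (2015), 1457–1510.

[2] J. Barral and S. Seuret, Besov spaces in multifractal environment and the Frisch–Parisi conjecture, arXiv:2007.00971.

[3] F. Bastin, C. Esser and S. Jaffard, Large deviation spectra based on wavelet leaders, *Rev. Mat. Iberoam.* 32 (2016), 859–890.

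[4] G. Brown, G. Michon and J. Peyrière, On the multifractal analysis of measures, *J. Stat. Phys.* 66 (1992), 775–790.

[5] Z. Buczolich and S. Seuret, Measures and functions with prescribed homogeneous multifractal spectrum, *J. Fractal Geom.* 1 (2014), 295–333.

[6] M. Csörgő and P. Révész, *Strong Approximations in Probability and Statistics*, Academic Press, 1981.

[7] K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications*, 2nd ed., Wiley, 2003.

[8] S. Jaffard, Construction de fonctions multifractales ayant un spectre de singularités prescrit, *C. R. Acad. Sci. Paris Sér. I* 315 (1992), 19–24.

[9] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[10] R. Le Guével and J. Lévy Véhel, Hausdorff, large deviation and Legendre multifractal spectra of Lévy multistable processes, arXiv:1412.0599.

[11] J. Lévy Véhel and C. Tricot, On various multifractal spectra, in *Fractal Geometry and Stochastics III*, Birkhäuser, 2004, 23–42.

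[12] J. Lévy Véhel and R. Vojak, Multifractal analysis of Choquet capacities, *Adv. in Appl. Math.* 20 (1998), 1–43.

[13] P. Mattila and R. D. Mauldin, Measure and dimension functions: measurability and densities, *Math. Proc. Cambridge Philos. Soc.* 121 (1997), 81–100.

[14] S. Seuret, A survey on prescription of multifractal behavior, arXiv:2001.11834.
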